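\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\codim}{\mathrm{codim}}
\newcommand{\Ca}{\mathrm{Cap}}
\newcommand{\hw}{\widehat\omega}
\newcommand{\cV}{\mathcal{V}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\P{\mathbb{P}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[The K\"ahler-Ricci Flow on Log Canonical Pairs]{A Scalar Curvature Bound Along the K\"ahler-Ricci Flow on Log Canonical Pairs}
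\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the scalar curvature is uniformly bounded along the normalized K\"ahler-Ricci flow on every projective, log smooth, log canonical pair with semi-ample log canonical divisor. The metrics may have any combination of cone and cusp singularities. Their potentials are unbounded, and we determine them up to a bounded error in terms of the log canonical centers. The same method determines, up to a bounded error, the K\"ahler-Einstein potential of a canonically polarized pair with arbitrary log canonical singularities. We also show that the Ricci curvature can blow up exponentially along the flow.
\end{abstract}

\maketitle

\section{Introduction}

In the analytic Minimal Model Program of Song-Tian \cite{ST07,ST17}, the K\"ahler-Ricci flow on a minimal model is expected to produce the canonical model as time goes to infinity. The basic estimate in this theory is a uniform bound for the scalar curvature of the normalized flow. It was proved by Zhang \cite{Zh} on minimal manifolds of general type and by Song-Tian \cite{ST16} whenever the canonical bundle is semi-ample. The later work on diameter bounds \cite{JS22}, smooth collapsing \cite{HLT}, Gromov-Hausdorff convergence \cite{LTZ} and convergence of the scalar curvature \cite{ZZ} builds on it. A finite time counterpart on compact manifolds was recently obtained by Jian-Song \cite{JS26}.

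The natural objects of the Minimal Model Program are log canonical pairs $(X,D)$. A component of $D$ with coefficient $b<1$ corresponds to a cone angle $2\pi(1-b)$, and one with coefficient $1$ to a complete cusp. The conical flow was developed in \cite{CW,LiZh,Sh}, and the flow with cusps by Lott-Zhang \cite{LoZh}. See \cite{CGLS} for flows on log canonical varieties. Edwards \cite{Ed} raised the question of whether the flow carries out the log Minimal Model Program. He extended the bound of Song-Tian to pairs whose coefficients are less than $1$ and whose boundary is pulled back from the log canonical model.

These proofs of the scalar curvature bound start from a uniform bound on the potential and its time derivative. Once $D$ has a component with coefficient $1$, such a bound is false. To our knowledge the true size of the potential was not known in general, even for the K\"ahler-Einstein metrics of Berman-Guenancia \cite{BG}. Their behavior has been studied along the boundary divisor \cite{GW} and at isolated singularities \cite{DFS}. For general singularities, Di Nezza-Guedj-Guenancia \cite{DGG} proved
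\begin{equation}\label{eq:DGG}
C\geq \varphi_{KE}\geq -(n+k+\delta)\log(-\log|\sigma|)-C_\delta\qquad\text{for all }\delta>0,
\end{equation}
where $\sigma$ vanishes on the non-klt locus and $k$ is the largest number of log canonical places meeting at a point of a log resolution. In this paper we find the potential up to a bounded error, for the flow and for the K\"ahler-Einstein metric, and we deduce the scalar curvature bound.

Let $X$ be a projective manifold of dimension $n$ and let $D=\sum b_iD_i$ be a divisor with simple normal crossing support and real coefficients $0<b_i\leq 1$. Let $E=\sum D_a$ be the sum of the components with coefficient $1$. \emph{The index $a$ always refers to these components.} Assume that $K_X+D$ is semi-ample. Thus there is a morphism with connected fibers onto a normal projective variety,
\[ \pi:X\rightarrow Y, \]
such that $K_X+D$ is $\RR$-linearly equivalent to the pullback of an ample $\RR$-divisor. Let $\chi=\pi^*\omega_Y\in 2\pi c_1(K_X+D)$, where $\omega_Y$ is the restriction of a K\"ahler form on a product of projective spaces containing $Y$. Let $\sigma_i$ be a defining section of $D_i$, choose a Hermitian metric for which $|\sigma_i|$ is small, and put $s_i=-\log|\sigma_i|^2$. There is a smooth volume form $dV$ such that
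\[ \mu=\frac{dV}{\prod|\sigma_i|^{2b_i}}\quad\text{satisfies}\quad \ddbar\log\mu=\chi\ \text{ on }X\setminus D. \]

Fix a K\"ahler metric $\omega_0$ on $X$, a number $\tau\geq0$, and an $\omega_0$-plurisubharmonic (psh) function $\varphi_0$ such that
\[ e^{\varphi_0}\text{ is continuous on $X$ and }\ \varphi_0+2\tau\sum\log s_a\ \text{ is bounded}. \]
This allows smooth initial metrics, model conical metrics, and complete metrics of Carlson-Griffiths type. The K\"ahler-Ricci flow of the pair is
\begin{equation}\label{eq:flow}
\frac{\partial\varphi}{\partial t}=\log\frac{\omega^n}{\mu},\qquad \omega=\omega_0+t\chi+\ddbar\varphi>0,\qquad\varphi(\cdot,0)=\varphi_0,
\end{equation}
so that $\partial_t\omega=-\Ric(\omega)$ on $X\setminus D$. By a \emph{solution} we mean a function that is smooth on $(X\setminus D)\times(0,\infty)$, continuous there up to $t=0$, and $O(1+\sum\log s_a)$ on bounded time intervals.

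\begin{thm}\label{main}
The flow \eqref{eq:flow} has a unique solution. There is a constant $C$ such that its scalar curvature satisfies
\[ -\frac nt\leq R(t)\leq\frac Ct\quad\text{on }X\setminus D\text{ for all }t\geq1. \]
Equivalently, the scalar curvature of the normalized flow $e^{-t}\omega(e^t-1)$ is uniformly bounded for $t\geq\log2$.
\end{thm}

\begin{remark}
When $E=0$ and $X$ is projective, this recovers the long time bounds of \cite{ST16,Ed}, without the hypothesis that $D$ is a pullback. The flow is immortal when $K_X+D$ is nef, and the log abundance conjecture predicts that $K_X+D$ is then semi-ample. This is known for $n\leq3$ \cite{KMM}.
\end{remark}

To describe the potential, call a \emph{stratum} either $X$ itself or a connected component of an intersection of components of $E$. For a stratum $Z$ put
\[ \nu(Z)=n+\codim Z-\dim\pi(Z). \]
For $1\leq j\leq 2n$ let
\[ W_j=\bigcup_{\nu(Z)\geq j}\pi(Z),\qquad \rho_j=1-\log\dist(\pi(\cdot),W_j)\in[1,\infty]. \]
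Here the distance is ambient and normalized to be at most $1$, and $\rho_j=1$ if $W_j$ is empty. Define
\begin{equation}\label{eq:v}
v_t=-\sum_{j=1}^{2n}\log\min(t,\rho_j)-2\sum_a\log\Big(1+\frac{s_a}{t}\Big).
\end{equation}

\begin{thm}\label{potential}
There is a constant $C$ such that, on $X\setminus D$ and for all $t\geq1$,
\[ \Big|\log\frac{\omega^n}{t^n\mu}-v_t\Big|\leq C,\qquad |\varphi-(t+\tau)v_t-nt\log t|\leq Ct,\qquad \tr_\omega\chi+|\nabla\dot\varphi|^2\leq \frac Ct. \]
\end{thm}

For example, on $\P^1$ with two cusps this gives $\omega\approx t(t+s)^{-2}\mu$, where $s=s_1+s_2$.

The estimate of the potential uses only pluripotential theory, so it also applies to singular varieties. Let $(Y,\Delta)$ be a projective log canonical pair, with $\Delta$ an effective $\QQ$-divisor and $K_Y+\Delta$ ample. Take a dlt modification, and let $\pi:X\to Y$ be obtained from it by a log resolution that is an isomorphism over its simple normal crossing locus \cite[Theorems 1.34 and 10.45]{Ko}. Write $K_X+D=\pi^*(K_Y+\Delta)$, where now some $b_i$ may be negative, and define $\chi,\mu,W_j,\rho_j$ as above. Then $W_1$ is the non-klt locus. By \cite{BG} there is a unique $\chi$-psh function $\varphi_{KE}$ of finite energy with
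\[ (\chi+\ddbar\varphi_{KE})^n=e^{\varphi_{KE}}\mu. \]

\begin{thm}\label{KE}
For every such pair there is a constant $C$ with
\[ \Big|\varphi_{KE}+\sum_{j=1}^{2n}\log\rho_j\Big|\leq C\quad\text{on }X\setminus\pi^{-1}(W_1). \]
\end{thm}

Near an isolated point $p$ of the non-klt locus, over which at most $k$ components of $E$ meet, this reads $\varphi_{KE}=-(n+k)\log(-\log\dist(\cdot,p))+O(1)$. Thus the loss $\delta$ in \eqref{eq:DGG} can be removed, and there is a matching upper bound.

Our method for Theorem \ref{main} has two parts. The first is the estimate of the potential. We compute, up to uniform constants, the Monge-Amp\`ere capacity of polydiscs with several exponentially small radii. The lower bound for the potential follows from this by comparison. The upper bound also needs a Harnack inequality along the fibers of $\pi$, which is a finite scale version of Izumi's inequality \cite{Iz,BFJ}, together with Koll\'ar's linking theorem for log canonical centers \cite{Ko}. The use of H\"older's inequality to obtain Skoda estimates deep inside a cusp is related to work of Li \cite{Li}.

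The second part is a maximum principle argument in the tradition of Perelman \cite{SeT} and Song-Tian \cite{ST16}, applied to smooth approximations as in \cite{CGP,LiZh,Ed}. In place of a bounded potential we use, for each base point, a nonnegative supersolution of the heat equation that is bounded at that point. Ricci potentials adapted to a base point were used for finite time singularities by Jian-Song-Tian \cite{JST}.

Finally, Theorem \ref{main} cannot be improved to a bound on the Ricci curvature.

\begin{cor}\label{ricci}
Suppose that $W_j\neq Y$ and $\pi^{-1}(W_j)\not\subset D$ for some $j$. Then there is a compact set $K\subset X\setminus D$ such that
\[ \limsup_{t\to\infty}\ \sup_K|\Ric(\omega(t))|>0. \]
Hence the Ricci curvature of the normalized flow is at least $ce^t$ along a sequence of times.
\end{cor}

This applies when $X$ is the blow-up of $\P^2$ at a point of a smooth quartic curve and $D$ is the strict transform of the curve.

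The paper is organized as follows. Section 2 introduces the smooth approximations and collects the results we quote. Section 3 contains the estimates on polydiscs and Section 4 the Harnack inequality. In Section 5 we bound the potential and prove Theorem \ref{KE}. Sections 6, 7 and 8 contain the Schwarz lemma, the gradient estimate and the Laplacian estimate. In Section 9 we pass to the limit and prove Theorems \ref{main} and \ref{potential} and Corollary \ref{ricci}.

\section{Preliminaries}

Constants $C,c>0$ depend only on the data fixed in the introduction, unless a subscript shows otherwise. We write $A\approx B$ if $cB\leq A\leq CB$. Let $d=\dim Y$ and
\[ \hw_T=\chi+T^{-1}\omega_0\qquad(T\geq1). \]

For small $\epsilon>0$ put $\mu_\epsilon=dV/\prod(|\sigma_i|^2+\epsilon^2)^{b_i}$. \emph{Until Section 9, $s_a$ denotes $-\log(|\sigma_a|^2+\epsilon^2)$, and $v_t$ is defined using these functions.} Since $|\sigma_a|$ is small, $-2\tau\sum\log s_a$ is $\omega_0$-psh. For a fixed large $C$, the function $\max(\varphi_0,-2\tau\sum\log s_a-C)$ is continuous and $\omega_0$-psh, and it decreases to $\varphi_0$ as $\epsilon\to0$. Choose a smooth strictly $\omega_0$-psh function $\varphi_{0,\epsilon}$ within $\epsilon$ of it. Then
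\begin{equation}\label{eq:initial}
\varphi_{0,\epsilon}=-2\tau\sum\log s_a+O(1).
\end{equation}
As $\omega_0+t\chi$ is K\"ahler for all $t\geq 0$, the standard argument of \cite{TZ} gives a smooth solution on $X\times[0,\infty)$ of
\begin{equation}\label{eq:smooth}
\frac{\partial\varphi}{\partial t}=\log\frac{\omega^n}{\mu_\epsilon},\qquad \omega=\omega_0+t\chi+\ddbar\varphi,\qquad\varphi(\cdot,0)=\varphi_{0,\epsilon}.
\end{equation}
We suppress the dependence on $\epsilon$. Let $\theta_i$ be the curvature form of the metric on $\mathcal O(D_i)$, and let $\vartheta_i=\epsilon^2/(|\sigma_i|^2+\epsilon^2)$ and $\vartheta=\sum\vartheta_i$. Then $\partial_t\omega=-\Ric(\omega)+\Theta_\epsilon$, where
\begin{equation}\label{eq:theta}
\Theta_\epsilon=\sum b_i\vartheta_i\Big(\frac{\sqrt{-1}\nabla\sigma_i\wedge\overline{\nabla\sigma_i}}{|\sigma_i|^2+\epsilon^2}+\theta_i\Big)\geq-C\vartheta\omega_0.
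\end{equation}

Put $u=\dot\varphi$, $\Box=\partial_t-\Delta$ and $S=R-\tr_\omega\Theta_\epsilon$. Differentiating \eqref{eq:smooth} gives $S=-\dot u=-\tr_\omega\chi-\Delta u$ and
\begin{equation}\label{eq:evol}
\Box u=\tr_\omega\chi,\qquad\Box(\varphi-tu)=\tr_\omega\omega_0-n,\qquad\Box S=|\chi+\ddbar u|^2\geq\frac{S^2}{n}.
\end{equation}
By the maximum principle,
\begin{equation}\label{eq:lower}
S\geq-n/t.
\end{equation}
Hence $\tilde\varphi=\varphi-n(t\log t-t)$ is \emph{concave in $t$}. Its time derivative is $\tilde u=u-n\log t$.

It is clear from \eqref{eq:v} that
\begin{equation}\label{eq:vprop}
v_t=v_T+O(1)\ \text{ if }t\approx T,\qquad \Big|v_T+2\sum\log s_a\Big|\leq C\log(2T).
\end{equation}
Suppose $W_j\neq\emptyset,Y$. Using sections of an ample line bundle that generate the ideal of $W_j$, we find $\tilde\rho_j\approx\rho_j$, smooth outside $\pi^{-1}(W_j)$, such that $-\tilde\rho_j$ is $C\chi$-psh. In the remaining cases put $\tilde\rho_j=\rho_j$. For $x\in X$ and $T\geq 1$ define
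\begin{equation}\label{eq:f}
\lambda_j=\min(T,\rho_j(x)),\qquad f_x=\sum_{j:\,\lambda_j<T}\frac{\tilde\rho_j}{\lambda_j}+\sum_a\frac{s_a}{T+s_a(x)}.
\end{equation}
Since $\log y\leq\delta y+C_\delta$, for each $\delta>0$ we have
\begin{equation}\label{eq:fprop}
f_x\geq0,\qquad f_x(x)\leq C,\qquad\ddbar f_x\leq C_1\hw_T,\qquad v_T\geq v_T(x)-\delta f_x-C_\delta.
\end{equation}
When $\pi$ is birational we also allow $T=\infty$ and $\epsilon=0$, for $x\notin\pi^{-1}(W_1)$. In that case $\hw_\infty=\chi$, and the sums over $a$ in $v_\infty$ and $f_x$ are omitted.

We will use the comparison principle and the locality of the Monge-Amp\`ere operator in the plurifine topology \cite{BEGZ,GZ}. We also need the following form of Ko\l odziej's estimate.

\begin{thm}[{\cite[Theorem A]{DGG}}]\label{kolo}
Let $(M,\eta)$ be a compact K\"ahler $n$-fold. Let $P$ be a probability measure on $M$ such that $\int e^{\alpha(\sup\psi-\psi)}dP\leq A$ for all $\eta$-psh functions $\psi$, where $\alpha>0$. Then the solution of $(\eta+\ddbar\xi)^n=(\int\eta^n)P$ with $\sup\xi=0$ satisfies $\xi\geq-C(n,\alpha,A)$.
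\end{thm}

We end this section with the input from birational geometry. Note that $\nu$ does not decrease when we pass to a smaller stratum.

\begin{lem}\label{link}
Let $Z$ be a stratum, $y\in W_j$, and $\Gamma$ a connected component of $Z\cap\pi^{-1}(y)$. Then $\Gamma$ meets a stratum $Z'\subset Z$ with $\nu(Z')\geq j$. This also holds in the setting of Theorem \ref{KE}.
\end{lem}

\begin{proof}
The condition that $K_X+D$ be $\RR$-linearly trivial over $Y$ is a rational linear condition on the $b_i$. After perturbing the coefficients that are less than $1$, we may assume that $D$ is a $\QQ$-divisor. The Stein factorization of $Z\to Y$ is finite over $Y$. After an \'etale base change near $y$, and after replacing $Z$ by a component of its preimage, we may therefore assume $\Gamma=Z\cap\pi^{-1}(y)$. This does not change the values of $\nu$.

Koll\'ar's theorem \cite[Theorem 4.40]{Ko} applies to a dlt pair that is $\QQ$-linearly trivial over the base and has connected fiber over $y$. It says that the log canonical centers that are minimal among those meeting this fiber are all $\P^1$-linked. In particular they have the same dimension and the same image, hence the same value of $\nu$. As $y\in W_j$, this value is at least $j$. The stratum $Z$ contains one of these minimal centers.

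In the setting of Theorem \ref{KE}, apply this argument on the dlt modification. Its log canonical centers are normal, and they correspond bijectively and birationally to the strata of $X$, compatibly with inclusions. These birational maps have connected fibers, so the statement lifts to $X$.
\end{proof}

\section{Estimates on Polydiscs}

In this section and the next the $b_i$ may be negative. A \emph{chart} is an open set identified with the unit polydisc by algebraic coordinates $z_1,\dots,z_n$, defined near its closure, in which the components of $D$ that it meets are coordinate hyperplanes. We fix finitely many charts whose polydiscs of radius $1/4$ cover $X$. The proofs below require each chart to be small in a way that depends only on its center, and we arrange this by compactness.

Fix a chart, let $\{z_a=0\}$, $a\in J$, be the components of $E$ in it, and let $r=(r_a)\in[1,\infty)^J$. For $\lambda\geq1$ let $Z(\lambda)$ be the stratum defined in the chart by the $z_a$ with $r_a>\lambda$. Put
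\[ d(\lambda)=\begin{cases}\dim\pi(Z(\lambda)),&\lambda<T,\\ \dim Z(\lambda),&\lambda\geq T.\end{cases} \]
This function increases to $n$. Define $1\leq\Lambda_1\leq\dots\leq\Lambda_n$ by $d(\lambda)=\#\{i:\Lambda_i\leq\lambda\}$, and set
\[ \cV(r)=\prod_{i=1}^n\Lambda_i^{-1}. \]
We have $-\log\cV(r)=\int_1^\infty(n-d(\lambda))\frac{d\lambda}\lambda$ and $\log\prod r_a=\int_1^\infty\codim Z(\lambda)\frac{d\lambda}{\lambda}$. Therefore
\begin{equation}\label{eq:ratio}
\log\frac{\cV(r)}{\prod r_a}=-\int_1^T\nu(Z(\lambda))\frac{d\lambda}\lambda-2\sum_{a\in J}\log^+\frac{r_a}{T}.
\end{equation}
This identity is the source of the formula \eqref{eq:v}.

\begin{lem}\label{sub}
Let $0<\kappa\leq1$. There is an $\hw_T$-psh function $\xi$ on $X$ with $|\xi|\leq C_\kappa$ such that, in the chart,
\[ (\hw_T+\ddbar\xi)^n\geq c_\kappa\,\frac{\cV(r)}{\prod r_a}\prod_{a\in J}|z_a|^{2\kappa/r_a}\mu. \]
If $\pi$ is birational, this also holds for $T=\infty$.
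\end{lem}

\begin{proof}
Constants may depend on $\kappa$. In the chart, $\prod r_a^{-1}|z_a|^{2\kappa/r_a}\mu$ is comparable to a product probability measure $P$. Its factors have densities proportional to $|z_a|^{2\kappa/r_a-2}$ for $a\in J$, and fixed densities in some $L^{p}$, $p>1$, in the other variables.

Choose rational functions $g_1,\dots,g_n$, each a ratio of linear forms whose denominator does not vanish on the closed chart, as follows. We require that $g_1,\dots,g_i$ be algebraically independent on $Z(\Lambda_i)$, and that $g_i$ be pulled back from $Y$ if $\Lambda_i<T$. This can be done successively, because $Z(\lambda)$ increases with $\lambda$ and $d(\Lambda_i)\geq i$. As $r$ and $T$ vary, finitely many choices suffice. Let $g=(g_1,\dots,g_n)$, and let
\[ \eta=\sum\Lambda_i^{-1}\ddbar\log(1+|\zeta_i|^2)\quad\text{on }(\P^1)^n. \]
We claim that $\eta$ and $g_*P$ satisfy the hypothesis of Theorem \ref{kolo} with uniform constants.

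By regularization it suffices to consider smooth $\eta$-psh functions $\psi$. Let $\psi_i$ be the supremum of $\psi$ over the last $n-i$ variables, and put $G_i=\Lambda_i(\psi_{i-1}-\psi_i)\geq0$. Then $\sup\psi-\psi=\sum G_i/\Lambda_i$. As a function of $\zeta_i$, the function $-G_i$ is psh with respect to the Fubini-Study form and has supremum zero. Hence $\int_{(\P^1)^i}e^{G_i/2}\leq C$. By H\"older's inequality, it is enough to find a uniform $\alpha>0$ with
\begin{equation}\label{eq:skoda}
\int e^{\alpha G_i\circ g/\Lambda_i}\,dP\leq C\qquad\text{for each }i.
\end{equation}

Write $z=(z',z'')$, where $z'$ consists of the $z_a$ with $r_a>\Lambda_i$, and write $P=P'\otimes P''$ accordingly. Some $i\times i$ minor $\mathcal J$ of $\partial(g_1,\dots,g_i)/\partial z''$ is not identically zero on $\{z'=0\}$. Since the chart is small, Weierstrass preparation gives $\gamma>0$ with $\int|\mathcal J(z',z'')|^{-\gamma}dV(z'')\leq C$ for all $z'$. The area formula and B\'ezout's theorem give $\int e^{G_i\circ g/2}|\mathcal J|^2dV(z'')\leq C$. By H\"older's inequality, there is $\gamma'>0$ with
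\[ \int e^{\gamma' G_i\circ g}\,dV(z'')\leq C\qquad\text{for all }z'. \]
Every $z_a$ occurring in $z''$ has $r_a\leq\Lambda_i$. By direct integration, the density of $P''$ is therefore bounded in $L^{1+c/\Lambda_i}$ for a small uniform $c$. The conjugate exponent is at most $C\Lambda_i$, so one more application of H\"older's inequality gives \eqref{eq:skoda}. This proves the claim.

Theorem \ref{kolo} now gives a uniformly bounded $\xi_0$ with $(\eta+\ddbar\xi_0)^n=(\int\eta^n)g_*P$, and $\int\eta^n\approx\cV(r)$. Let $\ell_i$ be the denominator of $g_i$, and set
\[ \xi_1=\xi_0\circ g+\sum\Lambda_i^{-1}\big(\log(1+|g_i|^2)+\log|\ell_i|^2\big), \]
with Fubini-Study norms on the $\ell_i$. If $g_i$ is not pulled back from $Y$, then $\Lambda_i\geq T$. Hence $\xi_1$ is $C\hw_T$-psh. It is bounded above on $X$ and bounded on the chart. Since $g$ is a local biholomorphism $P$-almost everywhere, $(C\hw_T+\ddbar\xi_1)^n\geq c\cV(r)P$ in the chart. Take $\xi=C^{-1}\max(\xi_1,-C')$ with $C'$ large.
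\end{proof}

The next lemma is a converse. Let
\[ \Pi(r)=\{|z_a|^2\leq e^{-r_a}\text{ for }a\in J,\ \ |z_i|^2\leq e^{-1}\text{ for }i\notin J\}. \]
Let $\Ca_T(G)$ be the supremum of $\int_G(\hw_T+\ddbar\xi)^n$ over $\hw_T$-psh functions $\xi$ with $|\xi|\leq1$.

\begin{lem}\label{cap}
For $T<\infty$ we have $\Ca_T(\Pi(r))\leq C\cV(r)$.
\end{lem}

\begin{proof}
Put $L_i=\min(\Lambda_i,T)$ for $i\leq d$. Then
\begin{equation}\label{eq:V}
\cV(r)=T^{d-n}\prod_{i\leq d}L_i^{-1}\prod_{r_a>T}\frac T{r_a}.
\end{equation}
Let $y_0$ be the image of the center of the chart. If $L_i>1$, let $Y_i$ be the image of the stratum defined by the $z_a$ with $r_a\geq L_i$. It has dimension less than $i$. If $L_i=1$, let $Y_i=\{y_0\}$. By prime avoidance we can choose regular functions $g_d,g_{d-1},\dots,g_1$ near $y_0$, in this order, such that $g_i$ vanishes on $Y_i$ and $y_0$ is an isolated common zero. Again finitely many choices suffice. After scaling, $g=(g_1,\dots,g_d)$ maps a neighborhood $O$ of $y_0$ properly onto the unit polydisc, and $\omega_Y$ has a bounded potential on $O$. We regard the $g_i$ as functions on $\pi^{-1}(O)$.

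As the chart is small, $|g_i|^2\leq e^{-1}$ on it. Also $|g_i|^2\leq Ce^{-L_i}$ on $\Pi(r)$. Let $J_0=\{a:r_a\geq AT\}$, where the large constant $A$ will be fixed below. There is $c_0>0$, independent of $A$, such that on $\Pi(r)$
\[ L_i^{-1}\log|g_i|^2\leq-2c_0,\qquad r_a^{-1}\log|\sigma_a|^2\leq-2c_0\quad(a\in J_0). \]
Fix a smooth convex function $\beta\geq 0$ that vanishes exactly on $(-\infty,-2c_0]$ and has slope $1$ on $[-c_0,\infty)$. Put
\[ h_i=\beta(L_i^{-1}\log|g_i|^2),\qquad h_a=\beta(r_a^{-1}\log|\sigma_a|^2),\qquad h=\sum_{i\leq d}h_i+\sum_{a\in J_0}h_a. \]
Then $h=0$ on $\Pi(r)$. The set $\Omega=\{h<\beta(-c_0)\}$ is relatively compact in $\pi^{-1}(O)$, and $|\sigma_a|^2\leq e^{-c_0r_a}$ on it for $a\in J_0$. Moreover $\ddbar h_a=\kappa_a+O(r_a^{-1})\omega_0$, where $\kappa_a\geq0$ is the rank one form containing $\beta''$. In particular $h$ is $CT^{-1}\omega_0$-psh.

Let $\xi$ be $\hw_T$-psh with $|\xi|\leq1$. Adding the potential of $\chi$ gives a bounded $T^{-1}\omega_0$-psh function on $\pi^{-1}(O)$. Scale this function and add a constant so that it takes values in $[\frac14\beta(-c_0),\frac34\beta(-c_0)]$, and compare it with $h$. The comparison principle gives
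\[ \int_{\Pi(r)}(\hw_T+\ddbar\xi)^n\leq C\int_\Omega\Big(\frac{\omega_0}T+\sum_{i\leq d}\ddbar h_i+\sum_{a\in J_0}\kappa_a\Big)^n. \]
The forms $\ddbar h_i$ and $\kappa_a$ have rank at most one. So the right side is a sum of terms
\[ \int_\Omega\bigwedge_{i\in I}\ddbar h_i\wedge\bigwedge_{a\in J'}\kappa_a\wedge\Big(\frac{\omega_0}{T}\Big)^{n-|I|-|J'|}. \]

Suppose first that $J'=J_0$. The form $\ddbar h_i$ is the pullback under $g_i$ of a measure on $\CC$ of mass $2\pi/L_i$. Thus $\bigwedge_I\ddbar h_i$ is $\prod_I(2\pi/L_i)$ times an average of currents of integration over algebraic subvarieties of bounded degree. Also $\kappa_a\leq\ddbar h_a+Cr_a^{-1}\omega_0$, and the latter form is closed and semipositive on $X$. Hence the term is at most
\[ C\,T^{|I|-n}\prod_{i\in I}L_i^{-1}\prod_{a\in J_0}\frac T{r_a}. \]
Since $L_i\leq T$, this is at most $C_A\cV(r)$ by \eqref{eq:V}.

Suppose next that $J'\neq J_0$, and choose $a_0\in J_0\setminus J'$ with $r_{a_0}$ largest. We have $\ddbar h_i\leq e^{CT}\omega_0$. In any chart, $\kappa_a$ is at most $Cr_a^{-2}(|z_a|^{-2}\sqrt{-1}dz_a\wedge d\bar z_a+\omega_0)$, and it is supported where $-\log|z_a|^2\leq Cr_a$. Integrating in charts bounds the term by
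\[ Ce^{CT-c_0r_{a_0}}\prod_{a\in J'}r_a^{-1}. \]
For $A$ large this is at most $CT^{-n}\prod_{a\in J_0}r_a^{-1}$, which is at most $C_A\cV(r)$.
\end{proof}

\section{A Harnack Inequality Along the Fibers}

Let $Z$ be a stratum, given locally by $\{z_a=0:a\in J\}$. Fix numbers $r_a\geq r$ for $a\in J$, where $r\leq T$. For $p\in Z$, and any chart whose polydisc of radius $1/2$ contains $p$, define the box
\[ B(p;r)=\{|z_a|^2\leq e^{-r_a}\text{ for }a\in J,\ \ |z_i-z_i(p)|^2\leq e^{-r}\text{ for }i\notin J\}. \]
Let $B^*(p;r)$ be the larger box obtained by halving $r$ and all the $r_a$. Statements about boxes refer to all such charts.

\begin{prop}\label{harnack}
There are constants $C$ and $r_0$ with the following property. Let $r\geq r_0$, let $\Gamma$ be a connected component of a fiber of $\pi|_Z$, and let $-U$ be a $2\hw_T$-psh function with $U\geq0$ on $B^*(p;r)$ for all $p\in\Gamma$. Then
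\[ \inf_{B(p';r)}U\leq C\Big(1+\inf_{B(p;r)}U\Big)\qquad\text{for all }p,p'\in\Gamma. \]
\end{prop}

The proof uses the following fact about curves.

\begin{lem}\label{curve}
Let $\Sigma\subset\P^N$ be a connected reduced curve of degree at most $k$, and let $r\geq1$. Let $F$ be a Lipschitz function on $\Sigma$ such that $\int_\Sigma|dF|^2\leq 1/r$, and $|F(p)-F(p')|\leq1$ whenever $\dist(p,p')\leq e^{-r}$. Then the oscillation of $F$ is at most $C(k,N)$.
\end{lem}

\begin{proof}
By compactness of the Chow variety, there is a linear projection $g:\Sigma\to\P^1$ whose center has distance at least $c$ from $\Sigma$. Let $F_1(\zeta)\leq\dots\leq F_l(\zeta)$, with $l\leq k$, be the values of $F$ on $g^{-1}(\zeta)$, counted with multiplicity. The $F_i$ are continuous and belong to $W^{1,2}(\P^1)$. By conformal invariance, $\int|dF_i|^2\leq1/r$.

Over $\{|\zeta|<2\}$ the affine coordinates of $\Sigma$ are bounded. The values of each coordinate on $g^{-1}(\zeta)$ are therefore the roots of a monic polynomial of degree $l$ with bounded holomorphic coefficients. The same holds near $\zeta=\infty$. It follows that each connected component of the preimage of a disc of small radius $\delta$ has diameter at most $C\delta^{1/k}$. Each such component covers the disc with constant degree. Taking $\delta=e^{-Cr}$, we see that $F_i$ oscillates by at most $1$ on every disc of radius $\delta$.

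The average of $F_i$ over such a disc differs from its average over $\P^1$ by at most $C(|\log\delta|\int|dF_i|^2)^{1/2}\leq C$. So each $F_i$ has bounded oscillation, and $F(\Sigma)$ lies in a union of $l$ intervals of bounded length. Since $F(\Sigma)$ is connected, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{harnack}]
Fix a bounded potential for $\omega_Y$ near the point $\pi(\Gamma)$, and a bounded potential for $\omega_0$ in each chart $\alpha$. Subtract the resulting potential of $2\hw_T$ from $U$ and add a constant. This gives plurisuperharmonic functions $U_\alpha=U+O(1)$, which are at least $1$ on the boxes $B^*$. On overlaps,
\[ |U_\alpha-U_\beta|\leq C/T\leq C/r. \]
Let $N_\alpha(p)$ be the infimum of $U_\alpha$ over the box $B(p;r)$ of the chart $\alpha$. These boxes are translates of each other, so $N_\alpha$ is plurisuperharmonic on $Z$.

The infimum of $U_\alpha$ over the dilate of $B(p;r)$ by $e^{t/2}$ is a concave function of $t$, and for $p\in\Gamma$ it is positive when $t\leq r/2$. Hence it is at least $(1-2t/r)N_\alpha(p)$ for $0\leq t\leq r/2$. This shows first that $N_\alpha$ is Lipschitz on $\Gamma$. Next, if $\dist(p,p')\leq e^{-r/2}$, then the box at $p'$ in a chart $\beta$ lies in a bounded dilate of the box at $p$ in a chart $\alpha$, because $r_a\geq r$. Thus $F_\alpha=\log N_\alpha$ satisfies
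\begin{equation}\label{eq:overlap}
|F_\alpha(p)-F_\beta(p')|\leq C/r\qquad\text{for }p,p'\in\Gamma,\ \dist(p,p')\leq e^{-r/2}.
\end{equation}

Any two points of $\Gamma$ lie on a connected curve $\Sigma\subset\Gamma$ of bounded degree. Indeed, the fibers of $\pi|_Z$ have bounded degree. Two points of an irreducible variety of dimension at least two lie on a hyperplane section, such a section is connected, and we can use induction on the dimension.

Let $\{\eta_\alpha\}$ be a fixed partition of unity subordinate to the polydiscs of radius $1/2$, and put $F=\sum\eta_\alpha F_\alpha$. On the normalization of $\Sigma$ we have $\sqrt{-1}\partial F_\alpha\wedge\bar\partial F_\alpha\leq-\ddbar F_\alpha$, since $N_\alpha$ is superharmonic. Using $\sum\ddbar\eta_\alpha=0$ and \eqref{eq:overlap},
\[ \sum_\alpha\int_\Sigma\eta_\alpha\sqrt{-1}\partial F_\alpha\wedge\bar\partial F_\alpha\leq-\sum_\alpha\int_\Sigma(F_\alpha-F)\ddbar\eta_\alpha\leq\frac Cr. \]
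As $dF=\sum\eta_\alpha dF_\alpha+\sum(F_\alpha-F)d\eta_\alpha$, we get $\int_\Sigma|dF|^2\leq C/r$. Lemma \ref{curve}, applied to $F/C$, bounds the oscillation of $F$ on $\Sigma$. This is the required inequality.
\end{proof}

\section{Uniform Bound on Potential}

We first construct lower barriers.

\begin{prop}\label{barrier}
Let $\delta>0$, $T\geq1$ and $x\in X$. There is a $\frac12\hw_T$-psh function $\xi$ with $|\xi|\leq C_\delta$ and
\[ (\tfrac12\hw_T+\ddbar\xi)^n\geq c_\delta\, e^{v_T(x)-\delta f_x}\mu_\epsilon\quad\text{on }X. \]
In the setting of Theorem \ref{KE} this holds with $T=\infty$, $\epsilon=0$ and $x\notin\pi^{-1}(W_1)$.
\end{prop}

\begin{proof}
Cover $X$ by finitely many regions, each consisting of the points of a chart where the $s_a$, $a\in J$, occur in a given order. It suffices to find, for each region, a bounded $\hw_T$-psh function with the stated lower bound on that region. We can then take half of the average of these functions.

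Number the components so that the region is $s_1\geq\dots\geq s_k$. Let $Z_l$ be the stratum $\{z_1=\dots=z_l=0\}$ and $j(l)=\nu(Z_l)$. A point of the region is within $Ce^{-s_l/2}$ of $Z_l$, and $\pi(Z_l)\subset W_{j(l)}$. Hence $\rho_{j(l)}\geq cs_l$ on the region. With $\lambda_j$ as in \eqref{eq:f}, put
\[ r_l=\lambda_{j(l)}\ \text{ if }\lambda_{j(l)}<T,\qquad r_l=T+s_l(x)\ \text{ otherwise}. \]
Then $\delta f_x\geq\kappa\sum s_l/r_l$ on the region, for some $\kappa\in(0,1]$ depending on $\delta$. So
\[ e^{-\delta f_x}\mu_\epsilon\leq C\prod|z_l|^{2\kappa/r_l}\mu. \]
By Lemma \ref{sub}, it remains to show that $\cV(r)/\prod r_l\geq e^{v_T(x)}$.

Let $\lambda<T$. The $\lambda_j$ decrease with $j$, so $Z(\lambda)=Z_l$ for some $l\geq0$, and $\lambda_{j(l)}>\lambda$ if $l\geq1$. If $l=0$, note that $W_j=Y$ and $\lambda_j=T$ for $j\leq\nu(X)$. In both cases $\nu(Z(\lambda))\leq\#\{j:\lambda_j>\lambda\}$. The integral in \eqref{eq:ratio} is therefore at most $\sum\log\lambda_j$. Also $\log^+(r_l/T)\leq\log(1+s_l(x)/T)$. This proves the inequality.
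\end{proof}

The next proposition is the key to the upper bound. It shows that a psh function which is large at one point is large on a set whose capacity is small compared with its measure. The $b_i$ may be negative here.

\begin{prop}\label{spread}
There are constants $C,T_0$ with the following property. Let $T\geq T_0$, $0<\epsilon\leq e^{-T}$ and $v=v_T$. Let $\Phi$ be a $2\hw_T$-psh function, and suppose
\[ \Phi\leq v+m\ \text{ on }X,\qquad\Phi(x)\geq v(x)+m-1 \]
for some $m\in\RR$ and $x\in X$. Then there is a Borel set $G\subset X\setminus D$ with $0<\mu(G)<\infty$ and $\mu_\epsilon\approx\mu$ on $G$, such that:
\begin{enumerate}
\item[(i)] On $G$ we have $\Phi\geq v(x)+m-C$ and $|v-v(x)|\leq C$.
\item[(ii)] Let $\Phi'$ be $2\hw_T$-psh, with $\Phi'\leq v+m'$ on $X$ and $\Phi'\geq v(x)+m'-K$ on $G$, where $m'\in\RR$ and $K\geq1$. Then
\[ \int_G(2\hw_T+\ddbar\Phi')^n\leq CK^ne^{v(x)}\mu(G). \]
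\end{enumerate}
\end{prop}

\begin{proof}
Let $\lambda_0=T$ and $\lambda_j=\min(T,\rho_j(x))$. Let $q\geq0$ be the last index with $\lambda_q\geq T_0$, and let $J_0=\{a:s_a(x)\geq T\}$. Put $U=v(x)+m-\Phi$. For $c>0$ define
\[ X_c=\{\rho_j\geq c\lambda_j\text{ for }1\leq j\leq q,\ \ s_a\geq c\,s_a(x)\text{ for }a\in J_0\}. \]
By \eqref{eq:v},
\begin{equation}\label{eq:region}
v\leq v(x)+C_c\quad\text{and}\quad U\geq-C_c\quad\text{on }X_c.
\end{equation}

\emph{Step 1: moving to a deep stratum.} We construct strata $Z_0\supset\dots\supset Z_q$, with index sets $J_0\subset\dots\subset J_q$, points $p_j\in Z_j$, and constants $\frac12=c_0\geq c_1\geq\dots\geq c_q>0$. With $r_a=s_a(x)/2$ for $a\in J_0$ and $r_a=c_j\lambda_j$ for $a\in J_j\setminus J_{j-1}$, they will satisfy
\begin{equation}\label{eq:chain}
\nu(Z_j)\geq j,\qquad\dist(\pi(p_j),\pi(x))\leq e^{-c_j\lambda_j/4},\qquad\inf_{B(p_j;c_j\lambda_j)}U\leq C.
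\end{equation}
The last inequality is required in at least one chart. The $c_j$ depend only on \L ojasiewicz exponents, and $T_0$ is chosen after them, so that every $c_jT_0$ is large.

For $j=0$, let $p_0$ be the projection of $x$ to $\{z_a=0:a\in J_0\}$ in a chart whose polydisc of radius $1/4$ contains $x$. Then $x\in B(p_0;T/2)$, and \eqref{eq:chain} holds.

Suppose that $p_{j-1}$ has been found. The point $\pi(p_{j-1})$ is within $e^{-c\lambda_j}$ of $W_j$. By the \L ojasiewicz inequality on $Z_{j-1}$, there is $p\in Z_{j-1}\cap\pi^{-1}(W_j)$ within $e^{-c'\lambda_j}$ of $p_{j-1}$. Take $c_j$ much smaller than $c'$ and $c_{j-1}$, and put $r=c_j\lambda_j$. Then $B(p;r)\supset B(p_{j-1};c_{j-1}\lambda_{j-1})$, so $\inf_{B(p;r)}U\leq C$. (The center moves by a tiny amount at each step, so it stays in the polydisc of radius $1/2$ if we always start from a chart in which it lies in the polydisc of radius $1/4$.)

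Let $\Gamma$ be the connected component through $p$ of the fiber of $\pi|_{Z_{j-1}}$. Consider a point of $B^*(p';r)$ with $p'\in\Gamma$. It satisfies $s_a\geq c\,s_a(x)$ for $a\in J_0$. For $1\leq i<j$ it is within $Ce^{-c_i\lambda_i/4}$ of $Z_i$, and $\pi(Z_i)\subset W_i$, so $\rho_i\geq c\lambda_i$ there. Its image is within $Ce^{-r/4}$ of $\pi(x)$, so $\rho_i\geq c\lambda_i$ for $i\geq j$ as well. Thus these boxes lie in some $X_c$, and Proposition \ref{harnack} applies to $U+C$.

By Lemma \ref{link}, $\Gamma$ contains a point $p_j$ of a stratum $Z_j\subset Z_{j-1}$ with $\nu(Z_j)\geq j$. With the new values of $r_a$, the box $B(p_j;r)$ is the same for $Z_j$ as for $Z_{j-1}$. Proposition \ref{harnack} gives \eqref{eq:chain}, in every chart at $p_j$.

\emph{Step 2: the set $G$.} Take a chart whose polydisc of radius $1/4$ contains $p_q$, and put $r_i=2$ for all its coordinates with $i\notin J_q$. The polydisc $\{|z_i|^2\leq e^{-r_i}\}$ contains $B(p_q;c_q\lambda_q)$, so $U\leq C$ at one of its points. As in Step 1, the larger polydisc $\Pi(r/2)$ lies in some $X_c$, so $U\geq-C$ on it.

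Up to a bounded function, $U$ is plurisuperharmonic on $\Pi(r/2)$. The Poisson kernel of the polydisc bounds its average over the torus $\{|z_i|^2=e^{-3r_i/4}\}$ from above, and averages over larger tori are no greater. Consider the cell
\[ \{r_i/2\leq-\log|z_i|^2\leq3r_i/4\text{ for all }i\} \]
with the measure $\prod|z_i|^{-2}\sqrt{-1}dz_i\wedge d\bar z_i$. By Chebyshev's inequality, $U\leq C$ on a subset $G$ carrying half of the measure of the cell. On the cell this measure is comparable to $\mu$. It is also comparable to $\mu_\epsilon$, because $r_a\leq\log\epsilon^{-2}$. Hence $\mu(G)\approx\prod r_a$. Statement (i) follows from \eqref{eq:region} and $\Phi\leq v+m$.

We now apply \eqref{eq:ratio} to $r/2$. For $1\leq j\leq q$ and $\lambda<c_j\lambda_j/2$ we have $Z(\lambda)\subset Z_j$, so $\nu(Z(\lambda))\geq j$. The integral in \eqref{eq:ratio} is therefore at least $\sum_{j=1}^{2n}\log\lambda_j-C$. The last sum in \eqref{eq:ratio} is at least $\sum_a\log(1+s_a(x)/T)-C$. By Lemma \ref{cap},
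\begin{equation}\label{eq:capG}
\Ca_T(G)\leq C\cV(r/2)\leq Ce^{v(x)}\mu(G).
\end{equation}

\emph{Step 3: proof of (ii).} For a small constant $c$, let $\Xi$ be the maximum of the constant $-4c$, the functions $-\tilde\rho_j/\lambda_j$ with $1\leq j\leq q$, and the functions $-s_a/s_a(x)$ with $a\in J_0$. Then $\Xi$ is continuous, nonpositive and $C\hw_T$-psh, and $\Xi=-4c$ on $G$. By \eqref{eq:region}, the function $g=\Phi'-v(x)-m'$ is at most $C$ on $\{\Xi\leq-c\}$. For a large constant $A$, put
\[ \tilde g=\begin{cases}\max\big(g,\,AK(\Xi+2c)\big)&\text{on }\{\Xi<-c\},\\ AK(\Xi+2c)&\text{elsewhere}.\end{cases} \]
This is a $CK\hw_T$-psh function on $X$ with $|\tilde g|\leq CK$. On $G$ we have $g\geq-K>AK(\Xi+2c)$, so $\tilde g=g$ on a plurifine neighborhood of $G$. Hence the integral in (ii) is at most $CK^n\Ca_T(G)$, and we conclude by \eqref{eq:capG}.
\end{proof}

\begin{prop}\label{C0}
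Let $T_1\geq4$ and $\epsilon\leq e^{-T_1}$. With $C$ independent of $T_1$ and $\epsilon$, the solution of \eqref{eq:smooth} satisfies
\[ |\tilde\varphi(t)-(t+\tau)v_t|\leq Ct\ \text{ for }t\in[1,T_1],\qquad|\tilde u(t)-v_t|\leq C\ \text{ for }t\in[2,T_1/2]. \]
\end{prop}

\begin{proof}
\emph{The lower bound.} Fix $T\geq1$ and $x\in X$. The function $\Psi=\tilde\varphi(T)/T$ is $\hw_T$-psh. By concavity in time,
\[ (\hw_T+\ddbar\Psi)^n=e^{\tilde u(T)}\mu_\epsilon\leq e^{\Psi-\varphi_{0,\epsilon}/T}\mu_\epsilon. \]
Choose $\delta$ with $\delta(1+\tau)C_1\leq\frac12$, and put $\ell=v_T(x)-\delta f_x$. By \eqref{eq:initial}, \eqref{eq:vprop} and \eqref{eq:fprop}, we have $\varphi_{0,\epsilon}/T\geq\tau\ell/T-C$. With $\xi$ from Proposition \ref{barrier}, let
\[ \Psi^-=(1+\tau/T)\ell+\xi-A. \]
Then $\hw_T+\ddbar\Psi^-\geq\frac12\hw_T+\ddbar\xi$. If the constant $A$ is large, then on $\{\Psi<\Psi^-\}$
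\[ (\hw_T+\ddbar\Psi)^n\leq Ce^{\ell-A}\mu_\epsilon\leq\tfrac12(\hw_T+\ddbar\Psi^-)^n. \]
By the comparison principle for $\Psi$ and $\max(\Psi,\Psi^-)$, this set has measure zero. So $\Psi\geq\Psi^-$ everywhere. Evaluating at $x$ gives
\begin{equation}\label{eq:low}
\tilde\varphi(T)\geq(T+\tau)v_T-CT.
\end{equation}

\emph{The upper bound for bounded time.} Write $s(y)=-\log(y+\epsilon^2)$, and define a smooth function $F$ for small $y\geq0$ by
\[ yF'(y)=\frac2{s(y)}-\frac2{s(0)},\qquad F(0)=-2\log s(0). \]
Then $F=-2\log s+O(1)$, the function $yF'$ is bounded, and $(yF')'=2/((y+\epsilon^2)s^2)$. For $F_a=F(|\sigma_a|^2)$ we get
\[ \ddbar F_a\leq C\omega_0+\frac{2\sqrt{-1}\nabla\sigma_a\wedge\overline{\nabla\sigma_a}}{(|\sigma_a|^2+\epsilon^2)s_a^2}. \]
Thus for $t\leq T_0$ the form $\omega_0+t\chi+(t+\tau)\sum\ddbar F_a$ is bounded above by a positive form whose volume form is at most $C\mu_\epsilon\prod s_a^{-2}$. By the maximum principle,
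\begin{equation}\label{eq:short}
\varphi(t)\leq-2(t+\tau)\sum\log s_a+C\qquad\text{for }0\leq t\leq T_0.
\end{equation}

\emph{The upper bound for all time.} Let $m$ be the maximum of $(\tilde\varphi(t)-(t+\tau)v_t)/t$ on $X\times[1,T_1]$, attained at $(x,T)$. We may assume $m\geq1$, and by \eqref{eq:short} we may assume $T\geq T_0\geq2$. Apply Proposition \ref{spread} to $\Phi=\tilde\varphi(T)/(T+\tau)$, with $mT/(T+\tau)$ in place of $m$. Put $t=T/2$ and $v=v_T$. By (i), \eqref{eq:vprop} and the definition of $m$, on $G$ we have
\[ \tilde\varphi(2t)\geq(2t+\tau)v(x)+2tm-Ct,\qquad\tilde\varphi(t)\leq(t+\tau)v(x)+tm+Ct. \]
By concavity,
\[ \tilde u(t)\geq\frac{\tilde\varphi(2t)-\tilde\varphi(t)}t\geq v(x)+m-C\quad\text{on }G. \]
The function $\Phi'=\tilde\varphi(t)/(t+\tau)$ is $2\hw_T$-psh, and $v-C\leq\Phi'\leq v+m+C$ by \eqref{eq:low}. So (ii) applies with $K=m+C$, and
\[ ce^{v(x)+m}\mu(G)\leq\int_Ge^{\tilde u(t)}\mu_\epsilon\leq C\int_G(2\hw_T+\ddbar\Phi')^n\leq C(m+C)^ne^{v(x)}\mu(G). \]
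Hence $m\leq C$, which proves the first estimate.

Finally, by concavity $\tilde u(t)$ lies between the difference quotients of $\tilde\varphi$ on $[t,2t]$ and on $[t/2,t]$. By the first estimate and \eqref{eq:vprop}, both are $v_t+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KE}]
Fix $x\notin\pi^{-1}(W_1)$. Let $\Psi^-=v_\infty(x)-\delta f_x+\xi-A$, with $\delta C_1\leq\frac12$ and with $\xi$ from Proposition \ref{barrier} for $T=\infty$. If $A$ is large, then $e^{\varphi_{KE}}\mu\leq\frac12(\chi+\ddbar\Psi^-)^n$ on $\{\varphi_{KE}<\Psi^-\}$. The comparison principle in the finite energy class \cite{BEGZ}, applied to $\varphi_{KE}$ and $\max(\varphi_{KE},\Psi^-)$, gives $\varphi_{KE}\geq\Psi^-$. Thus $\varphi_{KE}(x)\geq v_\infty(x)-C$.

For the upper bound, fix $T\geq T_0$ and $\epsilon=e^{-T}$. Since $v_T$ is bounded, $m=\sup(\varphi_{KE}-v_T)$ is finite. Apply Proposition \ref{spread} with $\Phi=\Phi'=\varphi_{KE}$, $m'=m$ and $K=C$. We get
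\[ ce^{v_T(x)+m}\mu(G)\leq\int_Ge^{\varphi_{KE}}\mu\leq Ce^{v_T(x)}\mu(G), \]
so $m\leq C$. Hence $\varphi_{KE}\leq-\sum\log\min(T,\rho_j)+C$, and we let $T\to\infty$.
\end{proof}

\section{A Parabolic Schwarz Lemma}

In this section and the next two, fix $T\geq2$ and assume $\epsilon\leq e^{-12T}$. We rescale the solution of \eqref{eq:smooth} to $T^{-1}\omega(Tt)$, for $t\in[1,6]$. The letter $t$, the quantity $S$, the operators $\Box$ and $\nabla$, and all norms and traces now refer to the rescaled flow. The functions $u$ and $\varphi$ are evaluated at the original time $Tt$. Put
\[ \psi=\tr\,\chi,\qquad\psi_0=\tr\,(T^{-1}\omega_0),\qquad w=\varphi/T-tu,\qquad v=v_T. \]
By \eqref{eq:evol} and Proposition \ref{C0},
\begin{equation}\label{eq:uw}
\Box u=\psi,\qquad\Box w=\psi_0-n,\qquad u=v+n\log T+O(1),\qquad w=\frac\tau Tv+O(1).
\end{equation}
By \eqref{eq:theta}, the form $-\Theta_\epsilon$ is bounded above by $\mathcal E$ times the rescaled metric, where $\mathcal E=CT\vartheta\psi_0$.

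The following function replaces the bounded potential of \cite{ST16}.

\begin{lem}\label{H}
Fix $x\in X$ and put $y=u-v(x)-n\log T$. There is a function $H$ on $X\times[1,6]$ with values in $[0,\infty]$ such that $H\geq|y|$ and $H(x,\cdot)\leq C$. It is smooth where it is finite, it tends to $+\infty$ at the remaining points, and
\[ \Box H\geq\psi+\psi_0+\frac{|\nabla u|^2}{(1+y^2)^{3/2}}-2n. \]
\end{lem}

\begin{proof}
Let $F(y)=3y-\sqrt{1+y^2}$, so that $2<F'<4$ and $F''=-(1+y^2)^{-3/2}$. Let $w'=w-\tau v(x)/T$, which equals $\tau y/T+O(1)$ by \eqref{eq:uw}. Put
\[ H=F(y)+2w'+f_x/C_1+A. \]
By \eqref{eq:fprop} we have $\Box(f_x/C_1)\geq-\psi-\psi_0$. Together with \eqref{eq:uw}, this gives the differential inequality.

Where $y\geq0$, we have $F(y)+2w'\geq2y-C$. Where $y<0$, we have $F(y)+2w'\geq-C|y|-C$, while $\delta f_x\geq|y|-C_\delta$ by \eqref{eq:fprop}. Taking $\delta$ small and then $A$ large gives $H\geq|y|$. At the point $x$, each of $y$, $w'$ and $f_x$ is bounded.
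\end{proof}

The error $\mathcal E$ is not controlled uniformly in $T$, but it is concentrated near $D$. We absorb it with a barrier of small size.

\begin{lem}\label{K}
We have $\psi_0\leq C_T$ for $t\in[2,6]$, independently of $\epsilon$. For every $\delta>0$ and all $\epsilon\leq\epsilon_0(T,\delta)$, there is a smooth function $K$ on $X\times[2,6]$ with
\[ |K|\leq\delta,\qquad\Box K\geq\mathcal E-\delta. \]
\end{lem}

\begin{proof}
The Chern-Lu inequality and \eqref{eq:theta} give $\Box\log\psi_0\leq C_T\psi_0$. Fix $x$ and consider $\log((t-1)\psi_0)-(C_T+1)H$. At a maximum we have $(t-1)\psi_0\leq C_T'$. Since $H\geq0$, the maximum is at most $\log C_T'$. Evaluating at $x$, where $H\leq C$, proves the first claim.

Choose $\gamma>0$ with $\gamma+b_i<1$ whenever $b_i<1$, and let
\[ k=-\sum_a\log s_a+\sum_{b_i<1}(|\sigma_i|^2+\epsilon^2)^\gamma. \]
Write $\alpha_i=\sqrt{-1}\nabla\sigma_i\wedge\overline{\nabla\sigma_i}/(|\sigma_i|^2+\epsilon^2)$. A direct computation gives
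\[ C\omega_0+\ddbar k\geq\omega_0+c\sum_a\frac{1+s_a\vartheta_a}{s_a^2}\alpha_a+c\sum_{b_i<1}(|\sigma_i|^2+\epsilon^2)^\gamma\alpha_i. \]
The volume form of the right side is at least $cQ\mu_\epsilon\prod s_a^{-2}$, where
\[ Q=\prod_a(1+s_a\vartheta_a)\prod_{b_i<1}(|\sigma_i|^2+\epsilon^2)^{\gamma+b_i-1}\geq1. \]
The volume form of the flow is at most $C_T\mu_\epsilon\prod s_a^{-2}$, by \eqref{eq:uw} and \eqref{eq:vprop}. The arithmetic-geometric mean inequality and the bound on $\psi_0$ give
\[ \Delta k\geq c_TQ^{1/n}-C_T. \]

By \eqref{eq:uw} and \eqref{eq:vprop} we also have $|u/2-k|\leq C_T$. Put $K=\delta'(u/2-k)$ with $\delta'C_T\leq\delta/2$. Then $|K|\leq\delta$ and
\[ \Box K\geq\delta'c_TQ^{1/n}-\delta/2. \]
As $\mathcal E\leq C_T\vartheta$, we have $\mathcal E\leq\delta/2$ on $\{\vartheta\leq\eta\}$ for some $\eta=\eta(T,\delta)>0$. On $\{\vartheta\geq\eta\}$ we have $\mathcal E\leq C_T$, and $Q\to\infty$ uniformly as $\epsilon\to0$. This proves the lemma.
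\end{proof}

From now on $\delta$ is a small constant, independent of $T$, and $\epsilon\leq\epsilon_0(T,\delta)$.

\begin{prop}\label{schwarz}
For $t\in[3,6]$ we have $\psi\leq C$ and
\[ \Box\psi\leq-c|\nabla\psi|^2+C(1+\mathcal E). \]
\end{prop}

\begin{proof}
The form $\chi$ is the pullback of a fixed K\"ahler metric on a compact manifold. So the parabolic Schwarz calculation \cite{ST07,Ed} gives, where $\psi>0$,
\[ \Box\psi\leq-\frac{|\nabla\psi|^2}\psi+C\psi^2+\mathcal E\psi,\qquad\text{and hence}\qquad\Box\log\psi\leq C\psi+\mathcal E. \]
Fix $x$ and consider $\log((t-2)\psi)-(C+1)H-K$. At a maximum, Lemmas \ref{H} and \ref{K} give $\psi\leq(t-2)^{-1}+C'$. Hence the maximum is bounded. Evaluating at $x$ gives $\psi(x,t)\leq C$ for $t\geq3$. The second claim now follows from the first inequality above. (At zeros of $\psi$ we have $\nabla\psi=0$, $\partial_t\psi=0$ and $\Delta\psi\geq0$.)
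\end{proof}

\section{The Gradient Estimate}

\begin{prop}\label{gradient}
For $t\in[4,6]$ we have $|\nabla u|^2\leq C$.
\end{prop}

\begin{proof}
From $\Box u=\psi$ and the Bochner formula,
\[ \Box|\nabla u|^2=-|\nabla\nabla u|^2-|\nabla\overline\nabla u|^2-\Theta_\epsilon(\nabla u,\overline\nabla u)+2\mathrm{Re}\langle\nabla\psi,\nabla u\rangle. \]
Let $G=1+|\nabla u|^2+A\psi$ with $A$ large. By Proposition \ref{schwarz}, for $t\in[3,6]$,
\begin{equation}\label{eq:G}
\Box G\leq-|\nabla\overline\nabla u|^2+C_2(1+\mathcal E)G,
\end{equation}
where $C_2$ does not depend on $\delta\leq 1$. We fix $\delta$ with $C_2\delta\leq1/10$.

Let $M$ be the maximum of $(t-3)G$ on $X\times[3,6]$, attained at a point $(x,t_1)$. We show that $M$ cannot be large. Let $H$ be the function of Lemma \ref{H} for this $x$, and consider
\[ P=\frac{(t-3)G}M-M^{-1/5}H-C_2K. \]
If $M$ is large, then $P(x,t_1)\geq3/4$. At a maximum point of $P$ we therefore have
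\[ (t-3)G\geq M/2,\qquad|y|\leq H\leq M^{1/5}. \]
In particular $t>3$ and $G\geq M/6$ there, so $|\nabla u|^2\geq G/2$. At this point, \eqref{eq:G}, the bound $(t-3)G\leq M$, and Lemmas \ref{H} and \ref{K} give
\begin{align*}
0\leq\Box P&\leq\frac GM+C_2(1+\mathcal E)-M^{-1/5}\Big(\frac{|\nabla u|^2}{(1+y^2)^{3/2}}-2n\Big)-C_2(\mathcal E-\delta)\\
&\leq\frac GM+C-cM^{-4/5}G.
\end{align*}
Since $G\geq M/6$, we get $cM^{-4/5}\leq C/M$. Hence $M\leq C$.
\end{proof}

\section{Laplacian Estimate}

\begin{prop}\label{laplace}
For $t\in[5,6]$ we have $S\leq C$.
\end{prop}

\begin{proof}
For $t\in[4,6]$ both $\psi$ and $G$ are bounded. By \eqref{eq:evol},
\[ \Box S\leq2|\nabla\overline\nabla u|^2+2\psi^2. \]
Let $P=S+3G-AK$, with $A$ a large constant. By \eqref{eq:G} and Lemma \ref{K},
\[ \Box P\leq-|\nabla\overline\nabla u|^2+C. \]
Now $|\nabla\overline\nabla u|^2\geq(\Delta u)^2/n$, and $\Delta u=-S-\psi=-P+O(1)$. Therefore
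\[ \Box P\leq-\frac{P^2}{2n}+C. \]
Comparison with the corresponding ordinary differential equation gives $P\leq C/(t-4)$ on $(4,6]$. This bounds $S$ for $t\geq5$.
\end{proof}

\section{Convergence}

We return to the original time variable. By \eqref{eq:lower} and Propositions \ref{schwarz}, \ref{gradient} and \ref{laplace}, there is a constant $C$ such that, for every $t\geq10$ and all $\epsilon\leq\epsilon_0(t)$,
\begin{equation}\label{eq:final}
-\frac nt\leq R-\tr_\omega\Theta_\epsilon\leq\frac Ct,\qquad\tr_\omega\chi+|\nabla u|^2\leq\frac Ct.
\end{equation}
For $\Lambda\geq1$, the function $\Lambda\varphi(t/\Lambda)+nt\log\Lambda$ solves \eqref{eq:smooth} with data $\Lambda\omega_0$, $\Lambda\varphi_{0,\epsilon}$ and $\Lambda\tau$. Hence \eqref{eq:final}, Proposition \ref{C0} and the bound on $\psi_0$ in Lemma \ref{K} hold for all $t\geq t_0$, for any $t_0>0$, with constants depending on $t_0$.

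\begin{proof}[Proof of Theorems \ref{main} and \ref{potential}]
On a compact subset of $(X\setminus D)\times(0,\infty)$, the bounds on $\psi_0$ and $u$ show that the metrics are uniformly equivalent to $\omega_0$, independently of $\epsilon$. By the Evans-Krylov and Schauder estimates, a subsequence converges locally smoothly, as $\epsilon\to0$, to a function $\varphi$ satisfying the equation in \eqref{eq:flow}. Since $\Theta_\epsilon\to0$ locally smoothly on $X\setminus D$, the estimates in both theorems follow from \eqref{eq:final} and Proposition \ref{C0}.

We check the initial condition, writing $\varphi_\epsilon$ for the solution of \eqref{eq:smooth}. For $t\leq1$, concavity gives
\[ \tilde\varphi_\epsilon(t)\geq(1-t)\varphi_{0,\epsilon}+t\tilde\varphi_\epsilon(1). \]
For $\epsilon\leq\epsilon'$ we have $\varphi_{0,\epsilon}\leq\varphi_{0,\epsilon'}+2\epsilon'$ and $\mu_\epsilon\geq c\,dV$, so the maximum principle gives
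\[ \varphi_\epsilon(t)\leq\varphi_{0,\epsilon'}+2\epsilon'+C_{\epsilon'}t\qquad(t\leq1). \]
Hence $\varphi(t)\to\varphi_0$ locally uniformly on $X\setminus D$ as $t\to0$. Together with \eqref{eq:low} and \eqref{eq:short}, these bounds also give the growth condition in the definition of a solution.

For uniqueness, let $\ell=\sum\log|\sigma_i|^2$, and choose $\kappa>0$ with $\omega_0+2\kappa\ddbar\ell\geq\omega_0/2$ on $X\setminus D$. Suppose that two solutions $\varphi$ and $\varphi'$ agree at time $t_1$. For $0<\delta<1$ and $t\in[t_1,t_1+\kappa]$, put
\[ \varphi''=(1-\delta)\varphi'+\delta(\kappa+t-t_1)\ell-C\delta(t-t_1). \]
We have $\log(\omega_0^n/\mu)\geq\ell-C$, because $b_i\leq1$. By concavity of $\log\det$, the function $\varphi''$ is therefore a subsolution when $C$ is large. The difference $\varphi''-\varphi$ tends to $-\infty$ along $D$, and it is at most $C\delta$ at time $t_1$. The maximum principle gives $\varphi''\leq\varphi+C\delta$. Letting $\delta\to0$ and using symmetry, we get $\varphi'=\varphi$ on $[t_1,t_1+\kappa]$. Uniqueness follows by iteration.
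\end{proof}

\begin{proof}[Proof of Corollary \ref{ricci}]
Choose $x\in\pi^{-1}(W_j)\setminus D$. Let $\gamma:[0,1]\to X\setminus D$ be a real analytic arc with $\gamma(0)=x$ that is not contained in $\pi^{-1}(W_j)$, and let $K$ be its image. Put $x_t=\gamma(e^{-\delta t})$. Then $\rho_j(x_t)\leq C\delta t+C$, while $\rho_j(x)=\infty$. Each of the other terms of \eqref{eq:v} is, at $x_t$, at least its value at $x$ minus a constant. So for large $t$,
\[ v_t(x_t)-v_t(x)\geq\log(1/\delta)-C. \]
Fix $\delta$ small. By Theorem \ref{potential}, $\dot\varphi(x_t,t)-\dot\varphi(x,t)\geq1$ and $|\nabla\dot\varphi|\leq Ct^{-1/2}$. Hence the part of $\gamma$ between $x$ and $x_t$ has length at least $c\sqrt t$ for $\omega(t)$. Its length for $\omega(1)$ is at most $Ce^{-\delta t}$.

It follows that, for large $t$, some tangent vector $V$ at a point of $K$ satisfies $|V|^2_{\omega(t)}\geq e^{\delta t}|V|^2_{\omega(1)}$. Since $\partial_t\omega=-\Ric(\omega)$,
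\[ \int_1^t\sup_K|\Ric(\omega(t'))|\,dt'\geq\delta t, \]
which proves the corollary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} R. Berman and H. Guenancia, \emph{K\"ahler-Einstein metrics on stable varieties and log canonical pairs}, Geom. Funct. Anal. 24 (2014).

\bibitem{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Monge-Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010).

\bibitem{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{A refinement of Izumi's theorem}, in Valuation Theory in Interaction, Eur. Math. Soc., 2014.

\bibitem{CGP} F. Campana, H. Guenancia and M. P\u aun, \emph{Metrics with cone singularities along normal crossing divisors and holomorphic tensor fields}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem{CGLS} A. Chau, H. Ge, K.-F. Li and L. Shen, \emph{The K\"ahler-Ricci flow with log canonical singularities}, arXiv preprint, 2019.

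\bibitem{CW} X. Chen and Y. Wang, \emph{Bessel functions, heat kernel and the conical K\"ahler-Ricci flow}, J. Funct. Anal. 269 (2015).

\bibitem{DFS} V. Datar, X. Fu and J. Song, \emph{K\"ahler-Einstein metrics near an isolated log-canonical singularity}, J. Reine Angew. Math. 797 (2023).

\bibitem{DGG} E. Di Nezza, V. Guedj and H. Guenancia, \emph{Families of singular K\"ahler-Einstein metrics}, J. Eur. Math. Soc. 25 (2023); arXiv:2003.08178.

\bibitem{Ed} G. Edwards, \emph{A scalar curvature bound along the conical K\"ahler-Ricci flow}, J. Geom. Anal. 28 (2018).

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Degenerate Complex Monge-Amp\`ere Equations}, EMS Tracts in Mathematics 26, 2017.

\bibitem{GW} H. Guenancia and D. Wu, \emph{On the boundary behavior of K\"ahler-Einstein metrics on log canonical pairs}, Math. Ann. 366 (2016).

\bibitem{HLT} H.-J. Hein, M.-C. Lee and V. Tosatti, \emph{Collapsing immortal K\"ahler-Ricci flows}, Forum Math. Pi 13 (2025).

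\bibitem{Iz} S. Izumi, \emph{A measure of integrity for local analytic algebras}, Publ. Res. Inst. Math. Sci. 21 (1985).

\bibitem{JS22} W. Jian and J. Song, \emph{Diameter estimates for long-time solutions of the K\"ahler-Ricci flow}, Geom. Funct. Anal. 32 (2022).

\bibitem{JS26} W. Jian and J. Song, \emph{Type I estimates for the K\"ahler-Ricci flow I}, arXiv:2609.39620.

\bibitem{JST} W. Jian, J. Song and G. Tian, \emph{Finite time singularities of the K\"ahler-Ricci flow}, arXiv preprint, 2023.

\bibitem{KMM} S. Keel, K. Matsuki and J. McKernan, \emph{Log abundance theorem for threefolds}, Duke Math. J. 75 (1994).

\bibitem{Ko} J. Koll\'ar, \emph{Singularities of the Minimal Model Program}, Cambridge Tracts in Mathematics 200, 2013.

\bibitem{LTZ} M.-C. Lee, V. Tosatti and J. Zhang, \emph{Gromov-Hausdorff limits of immortal K\"ahler-Ricci flows}, arXiv:2602.19913.

\bibitem{Li} Y. Li, \emph{Uniform Skoda integrability and Calabi-Yau degeneration}, Anal. PDE 17 (2024).

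\bibitem{LiZh} J. Liu and X. Zhang, \emph{Conical K\"ahler-Ricci flows on Fano manifolds}, Adv. Math. 307 (2017).

\bibitem{LoZh} J. Lott and Z. Zhang, \emph{Ricci flow on quasiprojective manifolds}, Duke Math. J. 156 (2011).

\bibitem{SeT} N. Sesum and G. Tian, \emph{Bounding scalar curvature and diameter along the K\"ahler Ricci flow (after Perelman)}, J. Inst. Math. Jussieu 7 (2008).

\bibitem{Sh} L. Shen, \emph{Maximal time existence of unnormalized conical K\"ahler-Ricci flow}, J. Reine Angew. Math. 760 (2020).

\bibitem{ST07} J. Song and G. Tian, \emph{The K\"ahler-Ricci flow on surfaces of positive Kodaira dimension}, Invent. Math. 170 (2007).

\bibitem{ST16} J. Song and G. Tian, \emph{Bounding scalar curvature for global solutions of the K\"ahler-Ricci flow}, Amer. J. Math. 138 (2016).

\bibitem{ST17} J. Song and G. Tian, \emph{The K\"ahler-Ricci flow through singularities}, Invent. Math. 207 (2017).

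\bibitem{TZ} G. Tian and Z. Zhang, \emph{On the K\"ahler-Ricci flow on projective manifolds of general type}, Chinese Ann. Math. Ser. B 27 (2006).

\bibitem{ZZ} L. Zhang and Z. Zhang, \emph{Convergence of scalar curvature of long time K\"ahler-Ricci flow on K\"ahler manifold}, arXiv:2606.17402.

\bibitem{Zh} Z. Zhang, \emph{Scalar curvature bound for K\"ahler-Ricci flows over minimal manifolds of general type}, Int. Math. Res. Not. (2009).

\end{thebibliography}

\end{document}
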